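\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newcommand{\ii}{\mathrm{i}}

\title{Gerbes from TQFT's by cutting into rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Picken's theorem that abelian bundles and gerbes with connection correspond bijectively to smooth, thin invariant, rank-$1$ embedded TQFT's in dimensions $1$ and $2$. The connection is recovered from the values on rectangles by the chain rule and a quarter turn. The reconstruction does not use thin invariance, which therefore follows from the other axioms.
\end{abstract}

\section{Introduction}

A gerbe with connection assigns a phase to a surface, by a state sum which goes back to Alvarez \cite{Alv} and Gaw\c{e}dzki \cite{Gaw}. The recovery of a connection from its phases was studied by Barrett \cite{Bar} and Caetano and Picken \cite{CP} for bundles, and by Mackaay and Picken \cite{MP} for gerbes. In \cite[Theorems 3.8 and 4.6]{Pic} Picken obtained an exact statement, with no passage to equivalence classes: the local data on a fixed cover are in bijection with the smooth, thin invariant, rank-$1$ embedded Topological Quantum Field Theories (TQFT's). Our purpose is to prove this more simply.

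The proof in \cite{Pic} constructs the TQFT with the help of partitioned $3$-manifolds and moves between partitions. Its converse rests on Barrett's lemma and on the higher version of that lemma from \cite{MP}, together with thin homotopies of prisms and cubes. We need none of these. The main point is that a small rectangle in a chart has the form
\[
x+\alpha(s)+\beta(t)+\gamma(s,t),
\]
where the leading term of $\gamma$ changes sign under a quarter turn of the domain. A TQFT is invariant under this turn, so it cannot detect that term to first order, and what it does detect is a $2$-form. Each gerbe equation then comes from partitioning one rectangle in two ways. Finally, a TQFT which is trivial on rectangles is trivial everywhere.

Several other works are closely related. Bunke, Turner and Willerton \cite{BTW} classify gerbes up to equivalence by field theories whose definition includes the existence of a curvature form. With thin invariance as an extra hypothesis, Lemmas \ref{path} and \ref{rect} below are essentially the $U(1)$ cases of theorems of Schreiber and Waldorf \cite{SW1,SW2}. Synthetic counterparts, based on subdividing cubes, are given by F\'elix and Lavendhomme \cite{FL} and Kock \cite{Kock}. It is known that reparametrization invariance suffices in dimension $1$; see Freed \cite{Fre} and Berwick-Evans and Pavlov \cite{BP}. The device of treating a collapsing map as a limit of diffeomorphisms (Lemma \ref{squeeze}) appears in Dumitrescu \cite{Dum}. Our verification of the axioms for the state sum is an arrangement of the standard computation, for which see also \cite{GT,Lip}, and the constant discs and strips used as test objects are those of \cite{Pic}. No result from these works is assumed.

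Section 2 fixes the setting. Section 3 treats bundles, and supplies a lemma which is used again for gerbes in section 4. We close with a few comments in section 5.

\section{Preliminaries}

Fix a smooth manifold $M$ and an open cover $\{U_j\}$, and write $U_{jk}=U_j\cap U_k$ and so on. Contractibility of these sets will not be needed. All maps are smooth, and all domains are compact and oriented.

Let $Y$ map a curve or a surface to $M$. A \emph{labelled partition} $T$ divides the domain into closed regions, and gives each region a label $j$ such that its image lies in $U_j$. A curve is divided by finitely many interior break points. A surface is divided by a finite graph with piecewise smooth edges, trivalent in the interior and transverse to the boundary, where it induces a labelled partition $\partial T$. Every labelled partition of the boundary arises in this way: extend it over a thin collar and divide the rest finely.

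The pair $(Y,T)$ is an \emph{object} if it is constant at the boundary. For a path this means that $Y$ is constant near each end. For a surface it means that each boundary circle has collar coordinates $(a,r)$ in which $Y$ is independent of the transversal coordinate $r$ and the edges are lines of constant $a$. We make explicit three conventions which are used tacitly in \cite{Pic}.
\begin{itemize}
\item[C1)] The coordinates are not part of the object $(Y,T)$. Thus every orientation-preserving diffeomorphism of domains carries an object to an isomorphic one.
\item[C2)] A surface may have corners, near which $Y$ is constant and $T$ has no edges. It is made into an object by rounding them. Different roundings are isomorphic.
\item[C3)] On a surface or a circle, an edge or break point with the same label on both sides may be inserted or erased at will.
\end{itemize}
In particular a \emph{rectangle} is a map $X(s,t)$ on a product of two intervals, independent of $s$ near the vertical sides and of $t$ near the horizontal sides. A partition of it is \emph{rectilinear} if its graph consists of segments of lines $s=s_1,\dots,s_m$ and $t=t_1,\dots,t_n$.

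A $U(1)$-valued function $Z$ on $d$-dimensional objects is \emph{smooth} if it is smooth on every smooth finite-dimensional family of objects. It is \emph{thin invariant} if $Z(Y,T)=Z(Y',T')$ whenever $T$ and $T'$ agree on the boundary and there is a homotopy $H$ from $Y$ to $Y'$, relative to the boundary, with $\operatorname{rank}DH\le d$.

The following observation will take the place of thin invariance.

\begin{Lem}\label{squeeze}
Let $Z$ be smooth and invariant under orientation-preserving diffeomorphisms. Then $Z(Y\circ c,T)=Z(Y,T)$ in each of the following cases.
\begin{itemize}
\item[\rm a)] $Y$ is a path and $c=\phi$, or $Y$ is a rectangle, $T$ is rectilinear and $c=\phi\times\psi$. Here $\phi$ and $\psi$ are non-decreasing maps of the intervals onto themselves, fixing the break points, or the numbers $s_1,\dots,s_m$ and $t_1,\dots,t_n$ respectively.
\item[\rm b)] $Y$ is a surface and $c$ is a squeeze, defined as follows. Take an embedded circle $C$, or an embedded arc $C$ ending along collar lines, transverse to $T$. Take tubular coordinates $(x,y)\in C\times(-2,2)$ in which the edges are lines of constant $x$, and which are rescaled collar coordinates near the ends of $C$. Put $c(x,y)=(x,\phi(y))$, where $\phi$ is non-decreasing, zero near $0$ and the identity for $|y|\ge1$, and let $c$ be the identity elsewhere.
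\end{itemize}
\end{Lem}

\begin{proof}
Replace $\phi$ by $(1-\tau)\,\mathrm{id}+\tau\phi$, and likewise $\psi$, to obtain maps $c_\tau$ for $0\le\tau\le1$. For $\tau<1$ these are diffeomorphisms preserving $T$, so $Z(Y\circ c_\tau,T)=Z(Y,T)$. The objects $(Y\circ c_\tau,T)$ form a smooth family, so we may let $\tau\to1$.
\end{proof}

After a squeeze the map is constant across $C$, so cutting along $C$ produces objects.

We fix an odd, non-decreasing, smooth surjection $\sigma:[-1,1]\to[-\frac12,\frac12]$ which is constant near each end. We write $\arg$ for the branch of the argument near $1$ with $\arg1=0$, and omit pull-backs from integrals when the map is clear.

\section{Bundles and $1$-dimensional TQFT's}

Let $y^\pm$ denote a point of $M$ with an orientation. For an object $(p,T)$ with domain $[a,b]$, let $j_1,\dots,j_N$ be the successive labels.

\begin{Def}[\cite{Pic}]
A \emph{rank-$1$, embedded, $1$-dimensional TQFT} consists of elements $Z'(y^\pm,j,k)$, for $y\in U_{jk}$, and $Z(p,T)$ of $U(1)$, subject to these conditions:
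\begin{itemize}
\item[i)] $Z'(y^\pm,j,k)\,Z'(y^\pm,k,l)=Z'(y^\pm,j,l)$;
\item[ii)] if $p=p'\circ f$ for an orientation-preserving diffeomorphism $f$, then for any $T$ and $T'$
\[
Z(p',T')=Z'(p(a)^-,j_1,j_1')\,Z(p,T)\,Z'(p(b)^+,j_N,j'_{N'});
\]
\item[iii)] the concatenation of $(p,T)$ and $(p',T')$ has the value $Z(p,T)\,Z'(p(b)^+,j_N,j_1')\,Z(p',T')$.
\end{itemize}
\end{Def}

A \emph{bundle with connection} consists of functions $g_{jk}:U_{jk}\to U(1)$ and real $1$-forms $A_j$ on $U_j$ such that
\[
\text{B1)}\quad g_{jk}g_{kl}=g_{jl},\qquad\qquad
\text{B2)}\quad \ii(A_k-A_j)=d\log g_{jk}.
\]

\begin{Thm}\label{bforward}
A bundle with connection defines a smooth, thin invariant TQFT by $Z'(y^\pm,j,k)=g_{jk}(y)^{\pm1}$ and
\begin{equation}\label{sum1}
Z(p,T)=\prod_{r=1}^{N}\exp\ii\int_{x_{r-1}}^{x_r}p^*A_{j_r}\ \prod_{r=1}^{N-1}g_{j_rj_{r+1}}(p(x_r)),
\end{equation}
where $a=x_0<\dots<x_N=b$ are the ends of the regions.
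\end{Thm}

\begin{proof}
Smoothness, i), iii) and invariance under diffeomorphisms are clear. By B2), replacing $A_j$ by $A_{j'}$ on an interval $[x,y]$ multiplies its factor by $g_{jj'}(p(y))/g_{jj'}(p(x))$. Apply this on a common refinement of $T$ and $T'$, and use B1), to obtain ii). This does not require $p$ to be constant near its ends.

Let $H_\tau$ be a relative homotopy and $\xi=\partial/\partial\tau$. With the end labels fixed, we have just seen that (\ref{sum1}) for $H_\tau$ is independent of the partition, and locally in $\tau$ one partition will serve. In the logarithmic derivative the terms at the break points cancel by B2), leaving $\ii\sum_r\int_{x_{r-1}}^{x_r}\iota_\xi H^*dA_{j_r}$. This is zero if $\operatorname{rank}DH\le1$.
\end{proof}

For the converse we first consider a single label.

\begin{Lem}\label{path}
Let $z$ be a smooth $U(1)$-valued function on the paths in a manifold $V$ which are constant near their ends. If $z$ is invariant under increasing diffeomorphisms and multiplicative under concatenation, then $z(p)=\exp\ii\int p^*A$ for a unique $1$-form $A$ on $V$.
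\end{Lem}

\begin{proof}
A constant path is isomorphic to each of its halves, so its value is $1$. Given $p:[0,1]\to V$ and $0\le a\le b\le1$, put $z_p[a,b]=z(p\circ\phi)$, where $\phi$ is a non-decreasing map of an interval onto $[a,b]$, constant near its ends. If $\phi_-$ and $\phi_+$ are such maps for $[0,a]$ and $[b,1]$, Lemma \ref{squeeze} a) gives
\begin{equation}\label{three}
z(p\circ\phi_-)\,z(p\circ\phi)\,z(p\circ\phi_+)=z(p).
\end{equation}
So $z_p[a,b]$ is independent of $\phi$, and hence multiplicative under subdivision. Taking $\phi=a(\sigma+\frac12)$, we see that $z_p[0,a]=\exp\ii\theta(a)$ with $\theta$ smooth and $\theta(0)=0$.

Let $0<a<1$. In a chart around $x=p(a)$, write $p(a+\delta\sigma)=x+\delta\alpha_\delta$, where $\alpha_\delta$ is a smooth family of paths with $\alpha_0=\sigma\dot p(a)$. Put $u(\lambda,\delta)=\arg z(x+\lambda\alpha_\delta)$. Then $u(0,\delta)=0$, and $\theta(a+\frac\delta2)-\theta(a-\frac\delta2)=u(\delta,\delta)$ for small $\delta\ge0$. Therefore
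\[
\theta'(a)=u_\lambda(0,0)=A_x(\dot p(a)),\qquad\text{where}\quad
A_x(v)=\partial_\lambda\big|_0\arg z(x+\lambda\sigma v).
\]
Now $A_x$ is the differential at $v=0$ of a smooth function of $(x,v)$, so $A$ is a smooth $1$-form in the chart. It does not depend on the chart, because $\theta$ does not. Integration gives $z(p)=\exp\ii\theta(1)=\exp\ii\int p^*A$. Uniqueness follows by considering short paths.
\end{proof}

\begin{Thm}\label{bmain}
The construction of Theorem \ref{bforward} is a bijection from bundles with connection to smooth, rank-$1$, embedded, $1$-dimensional TQFT's. In particular, all of these are thin invariant.
\end{Thm}

\begin{proof}
Let $(Z',Z)$ be a smooth TQFT. By i), $Z'(y^\pm,j,j)=1$, so Lemma \ref{path} applies to the paths with the single label $j$ and gives a $1$-form $A_j$ on $U_j$. Put $g_{jk}(y)=Z'(y^+,j,k)$. No other data could give rise to $(Z',Z)$.

By iii), $g_{jk}(y)$ is the value of the constant path at $y$ with labels $j,k$, so $g_{jk}$ is smooth. B1) is i). Now use ii) to change a single label from $j$ to $k$. For a constant path this gives $Z'(y^-,j,k)=g_{jk}(y)^{-1}$. For any path in $U_{jk}$ it then gives $\exp\ii\int p^*(A_k-A_j)=g_{jk}(p(b))/g_{jk}(p(a))$, whence B2). Finally, by Lemma \ref{squeeze} a) we may make $p$ constant near the break points without changing either side of (\ref{sum1}), and then (\ref{sum1}) follows from iii).
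\end{proof}

\section{Gerbes and $2$-dimensional TQFT's}

In this section $\ell$ denotes a map to $M$ from the circle, taken with either orientation.

\begin{Def}[\cite{Pic}]
A \emph{rank-$1$, embedded, $2$-dimensional TQFT} assigns an element $Z'(\ell,T,T')$ of $U(1)$ to each loop with two labelled partitions, and an element $Z(X,T)$ of $U(1)$ to each $2$-dimensional object. We require that $Z$ be multiplicative under disjoint union, and that the following hold:
\begin{itemize}
\item[i)] $Z'(\ell,T,T')\,Z'(\ell,T',T'')=Z'(\ell,T,T'')$;
\item[ii)] if $X=X'\circ f$ for an orientation-preserving diffeomorphism $f$, then for any $T$ and $T'$
\[
Z(X',T')=Z(X,T)\prod_C Z'(X|_C,T|_C,T'|_C),
\]
where $C$ runs over the oriented boundary circles, identified by means of $f$;
\item[iii)] if cutting $(X',T')$ along a circle $C$ gives an object $(X,T)$, with partitions $T_L$ and $T_R$ on the left and right of $C$, then $Z(X',T')=Z'(X'|_C,T_L,T_R)\,Z(X,T)$;
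\item[iv)] if an arc transverse to the boundary and to the partition cuts $(X,T)$ into two objects $(X_1,T_1)$ and $(X_2,T_2)$, then $Z(X,T)=Z(X_1,T_1)\,Z(X_2,T_2)$.
\end{itemize}
\end{Def}

By i), $Z'(\ell,T,T)=1$. Thus iii) contributes no factor when $C$ is transverse to the partition, and ii) shows that
\begin{equation}\label{inv}
\text{$Z(X,T)$ is invariant under diffeomorphisms, and depends only on $X$ and $\partial T$.}
\end{equation}
Here and below, diffeomorphisms preserve orientation.

A \emph{gerbe with connection} consists of functions $g_{jkl}:U_{jkl}\to U(1)$, real $1$-forms $A_{jk}$ on $U_{jk}$ and real $2$-forms $F_j$ on $U_j$ such that
\begin{itemize}
\item[G1)] $g_{jkl}=1$ if two indices coincide,
\item[G2)] $g_{ijk}\,g_{ikl}=g_{jkl}\,g_{ijl}$,
\item[G3)] $\ii(A_{jk}+A_{kl}+A_{lj})=-d\log g_{jkl}$,
\item[G4)] $F_k-F_j=dA_{jk}$.
\end{itemize}
Repeating indices in G2) and G3) shows that $g$ and $A$ are alternating. Consider the state sum
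\begin{equation}\label{sum2}
Z(X,T)=\prod_D\exp\ii\int_DF_j\ \prod_e\exp\ii\int_eA_{jk}\ \prod_vg_{jkl}(X(v)).
\end{equation}
The products run over the regions $D$, labelled $j$; the interior edges $e$, oriented arbitrarily, with $j$ on the left and $k$ on the right; and the interior vertices $v$, with labels $j,k,l$ in anticlockwise order.

It is convenient to allow any number of labels around a vertex. Put
\[
g(j_1,\dots,j_m)=g_{oj_1j_2}\,g_{oj_2j_3}\cdots g_{oj_mj_1},
\]
where $U_o$ is any member of the cover containing the point in question. The choice of $o$ is immaterial, since $g_{o'jk}=g_{ojk}\,g_{oo'j}/g_{oo'k}$ by G2). Consecutive repetitions of a label may be dropped, and $g(j,k)=1$, $g(j,k,l)=g_{jkl}$. Given $(\ell,T,T')$, divide the circle into arcs $e$ at points $v$ which include all the break points, and put
\begin{equation}\label{sumloop}
Z'(\ell,T,T')=\prod_e\exp\ii\int_eA_{j_ej'_e}\ \prod_vg(j_-,j'_-,j'_+,j_+)(\ell(v)).
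\end{equation}
Primes refer to $T'$, and the signs indicate the labels just before and just after $v$. For partitions in general position, (\ref{sum2}) and (\ref{sumloop}) are the formulae of \cite{Pic}.

\begin{Thm}\label{gforward}
A gerbe with connection defines a smooth, thin invariant TQFT by {\rm(\ref{sum2})} and {\rm(\ref{sumloop})}.
\end{Thm}

\begin{proof}
Smoothness and invariance under diffeomorphisms are clear. So is iv), even for a cut along several arcs. Property iii) holds because (\ref{sumloop}) collects the factors of (\ref{sum2}) which lie on $C$.

For i) and ii), choose a label $o(v)$ at every vertex, and absorb the vertex factors into the edges. For an edge $e$ from $v$ to $w$, and for a region $D$, put
\[
P_e(j,k)=\frac{g_{o(w)jk}(X(w))}{g_{o(v)jk}(X(v))}\,\exp\ii\int_eA_{jk},
\qquad Q_D(j)=\exp\ii\int_DF_j.
\]
Reversing $e$, or exchanging $j$ and $k$, inverts $P_e(j,k)$. Moreover
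\begin{equation}\label{PQ}
P_e(j,k)\,P_e(k,l)=P_e(j,l),\qquad
Q_D(k)=Q_D(j)\prod_{e\subset\partial D}P_e(j,k).
\end{equation}
The first identity is G3) integrated along $e$. In the second the factors $g$ cancel around $\partial D$, and what remains is G4) integrated over $D$.

For a partition $T$ of a union of circles put $b(T)=\prod_vg_{o(v)j_+j_-}$, each factor being evaluated at the image of $v$. Then (\ref{sumloop}) and (\ref{sum2}) become
\begin{equation}\label{short}
Z'(\ell,T,T')=\frac{b(T)}{b(T')}\prod_eP_e(j_e,j'_e),\qquad
b(\partial T)\,Z(X,T)=\prod_DQ_D(j)\prod_{e\ \mathrm{interior}}P_e(j,k).
\end{equation}
These formulae persist when edges and regions are subdivided with their labels kept, and we use this to give every edge end points. The first formula and (\ref{PQ}) prove i).

In ii) we may take $X'=X$. We may also assume that the graphs of $T$ and $T'$ are transverse, by i) and comparison with a third partition in general position. Superimpose the graphs, and regard $T$ and $T'$ as two labellings of the result. In the second formula of (\ref{short}) for $T'$, use (\ref{PQ}) to replace each $Q_D(j')$ by $Q_D(j)$. An interior edge then carries
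\[
P_e(j,j')\,P_e(j',k')\,P_e(k',k)=P_e(j,k),
\]
and a boundary edge carries $P_e(j_e,j'_e)$. Hence
\[
b(\partial T')\,Z(X,T')=b(\partial T)\,Z(X,T)\prod_{e\ \mathrm{boundary}}P_e(j_e,j'_e),
\]
which is ii). Constancy at the boundary was not used.

Finally, let $H_\tau$ be a relative homotopy and $\xi=\partial/\partial\tau$. With $\partial T$ fixed, (\ref{sum2}) for $H_\tau$ is independent of $T$, and locally in $\tau$ one partition will serve. Pull everything back by $H$. Cartan's formula, G4) and G3) give
\begin{gather*}
\frac d{d\tau}\int_DF_j=\int_D\iota_\xi dF_j+\int_{\partial D}\iota_\xi F_j,\qquad
\frac d{d\tau}\int_eA_{jk}=\int_e\iota_\xi(F_k-F_j)+\big[\iota_\xi A_{jk}\big]_v^w,\\
\frac d{d\tau}\log g_{jkl}=-\ii\,\iota_\xi(A_{jk}+A_{kl}+A_{lj}).
\end{gather*}
In the logarithmic derivative of (\ref{sum2}), the terms on interior edges and vertices cancel, and those on the boundary vanish. There remains $\ii\sum_D\int_D\iota_\xi H^*dF_j$, which is zero if $\operatorname{rank}DH\le2$.
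\end{proof}

The next lemma is the heart of the converse.

\begin{Lem}\label{rect}
Let $z$ be a smooth $U(1)$-valued function on the rectangles in a manifold $V$. Suppose that $z$ is invariant under diffeomorphisms, and multiplicative under horizontal and vertical concatenation. Then $z(X)=\exp\ii\int X^*F$ for a unique $2$-form $F$ on $V$.
\end{Lem}

\begin{proof}
A rectangle which depends on only one variable can be cut into two copies of itself, so its value is $1$. In a chart, define
\[
F_x(v,w)=\partial_\lambda\partial_\mu\big|_0\arg z\big(x+\lambda\sigma(s)v+\mu\sigma(t)w\big).
\]
This is a block of the Hessian at $v=w=0$ of a smooth function of $(x,v,w)$, so it is bilinear, and smooth in $x$. The quarter turn $(s,t)\mapsto(-t,s)$ gives $F_x(v,w)=F_x(w,-v)$. Thus $F$ is a $2$-form in the chart.

Let $X$ be a rectangle with domain $[0,1]^2$. For a product of subintervals $R$ put $z_X(R)=z(X\circ(\phi\times\psi))$, where $\phi$ and $\psi$ parametrize the subintervals as in Lemma \ref{path}. Equation (\ref{three}), in one variable at a time, shows that $z_X(R)$ is independent of $\phi$ and $\psi$. Hence it is multiplicative under subdivision. As before, $z_X([0,a]\times[0,b])=\exp\ii\theta(a,b)$, with $\theta$ smooth and zero on the axes. We claim that at an interior point $(a,b)$, in any chart around $x=X(a,b)$,
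\begin{equation}\label{density}
\partial_a\partial_b\theta=F_x(X_s,X_t).
\end{equation}

Taking first and second difference quotients, write
\[
X\big(a+\delta\sigma(s),\,b+\epsilon\sigma(t)\big)
=x+\delta\,\alpha_\delta(s)+\epsilon\,\beta_\epsilon(t)+\delta\epsilon\,\gamma_{\delta,\epsilon}(s,t).
\]
Here $\alpha,\beta,\gamma$ are smooth functions of $\delta,\epsilon,\sigma(s),\sigma(t)$, and
\[
\alpha_0=\sigma(s)X_s,\qquad\beta_0=\sigma(t)X_t,\qquad\gamma_{0,0}=\sigma(s)\sigma(t)X_{st},
\]
with the derivatives of $X$ taken at $(a,b)$. Now let the three coefficients vary independently:
\[
u(\lambda,\mu,\nu,\delta,\epsilon)=\arg z(x+\lambda\alpha_\delta+\mu\beta_\epsilon+\nu\gamma_{\delta,\epsilon}).
\]
For small $\delta,\epsilon\ge0$, the alternating sum of $\theta$ at the four points $(a\pm\frac\delta2,b\pm\frac\epsilon2)$ equals $u(\delta,\epsilon,\delta\epsilon,\delta,\epsilon)$. Applying $\partial_\delta\partial_\epsilon$ at $0$ gives
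\[
\partial_a\partial_b\theta=\big(u_{\lambda\mu}+u_{\lambda\epsilon}+u_{\delta\mu}+u_{\delta\epsilon}+u_\nu\big)(0).
\]
The first term is $F_x(X_s,X_t)$. If $\mu=\nu=0$ or $\lambda=\nu=0$, the rectangle depends on only one variable and $u=0$, so the next three terms vanish. The quarter turn changes the sign of $\gamma_{0,0}$, so $u(0,0,\nu,0,0)$ is even in $\nu$ and the last term vanishes too. This proves (\ref{density}).

The left side of (\ref{density}) involves no chart, and every pair of tangent vectors occurs as $(X_s,X_t)$. Hence $F$ is a $2$-form on $V$. Integration gives $z(X)=\exp\ii\theta(1,1)=\exp\ii\int X^*F$. Uniqueness follows by considering small rectangles.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{gmain}
The construction of Theorem \ref{gforward} is a bijection from gerbes with connection to smooth, rank-$1$, embedded, $2$-dimensional TQFT's. In particular, all of these are thin invariant.
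\end{Thm}

\begin{proof}
Let $(Z',Z)$ be a smooth TQFT.

\medskip\noindent
\emph{The local data.} Lemma \ref{rect}, applied to the rectangles with the single label $j$, gives a $2$-form $F_j$ on $U_j$.

The \emph{strip} over a path $p$ in $U_{jk}$ is the rectangle $X(s,t)=p(s)$, $|t|\le1$, labelled $j$ above the line $t=0$ and $k$ below it. By (\ref{inv}), iv) and Lemma \ref{path}, its value is $\exp\ii\int p^*A_{jk}$ for a unique $1$-form $A_{jk}$ on $U_{jk}$. A half turn reverses the path and exchanges the labels, so $A_{kj}=-A_{jk}$.

Let $g_{jkl}(y)$ be the value of a constant disc at $y\in U_{jkl}$ whose boundary consists of three arcs labelled $j,k,l$ anticlockwise. It is smooth in $y$, and by (\ref{inv}) it is well defined and cyclically symmetric. A constant disc with at most two boundary arcs has the same value as a strip over a constant path, namely $1$. In view of C3), this gives G1).

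If $Z$ comes from a gerbe, (\ref{sum2}) shows that these definitions return its data. So the construction is injective.

\medskip\noindent
\emph{Formula {\rm(\ref{sum2})} holds for rectilinear partitions.} Apply Lemma \ref{squeeze} a) with $\phi$ constant on each $[s_r-2\epsilon,s_r+2\epsilon]$ and $\psi$ constant on each $[t_r-2\epsilon,t_r+2\epsilon]$, for a small $\epsilon>0$. This does not change $Z$, and by a change of variables it does not change the right side of (\ref{sum2}). Cut along the lines $s=s_r\pm\epsilon$ and then along the lines $t=t_r\pm\epsilon$. Both sides of (\ref{sum2}) are multiplicative under these cuts. Each piece is a rectangle with one label, a strip (possibly turned), or a constant disc containing one bend or one vertex. For these, (\ref{sum2}) holds by the previous step.

\medskip\noindent
\emph{The gerbe equations.} By (\ref{inv}), the right side of (\ref{sum2}) takes the same value on two rectilinear partitions with the same boundary. We use this three times.

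First, partition a constant rectangle by a letter H, with labels $i,j,k,l$ anticlockwise. The crossbar can separate $i$ from $k$ or, after a diffeomorphism, $j$ from $l$. Thus $g_{ijk}\,g_{ikl}=g_{jkl}\,g_{jli}$, which is G2).

Next, take the strip over a path $p$ in $U_{jkl}$, and relabel an interior rectangle $[a,b]\times[-\frac12,\frac12]$ by $l$. Regions and vertical edges contribute nothing, so
\[
\exp\ii\int_a^bp^*A_{jk}=\frac{g_{jkl}(p(a))}{g_{jkl}(p(b))}\,\exp\ii\int_a^bp^*(A_{jl}+A_{lk}).
\]
Here we used $g_{lkj}=g_{jkl}^{-1}$, which follows from G1) and G2). Differentiating in $b$ gives G3).

Last, take a rectangle in $U_{jk}$ labelled $j$, and relabel an interior rectangle $R$ by $k$. By Stokes' theorem, $\exp\ii\int_R(F_k-F_j-dA_{jk})=1$. Letting $R$ shrink gives G4).

\medskip\noindent
\emph{All surfaces.} We now have a gerbe with connection. Divide $(Z',Z)$ by the TQFT which it defines. The quotient $(W',W)$ is a smooth TQFT with $W=1$ on rectilinear partitions, and it remains to show that it is trivial.

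Every boundary partition of a rectangle extends to a rectilinear partition: line the boundary with thin bricks bearing the given labels, and fill in with small bricks, staggered so that no four meet. By (\ref{inv}), $W=1$ on all rectangles. On a disc, squeezing along two disjoint arcs makes the map constant near four boundary points. With these as corners the disc is isomorphic to a rectangle, so $W=1$ on all discs.

On an annulus, squeeze along an arc joining the two boundary circles. Let $B$ be a narrow band around this arc, and $K$ a narrow collar of one boundary circle. The map is constant across $B$ and across $K$, hence constant near $B\cap K$. We may therefore cut along the frontier of $B\cup K$, with its two bends smoothed. This is a single arc, and it removes a disc. A second cut, across $B$ just beyond $K$, removes another disc and leaves a copy of $K$. So the annulus has the value $W(K)$. The middle circle cuts $K$ into two copies of itself, whence $W(K)=W(K)^2$ and $W(K)=1$.

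A pair of pants is cut into two annuli by one arc, and every surface is cut into discs, annuli and pairs of pants by circles. Choose these curves transverse to the partition, and squeeze before each cut. Then iii) and iv) give $W=1$ on all objects.

Finally, partition the cylinder $X(a,r)=\ell(a)$ so that both ends carry $T$, and then so that one end carries $T'$ instead. By ii), $W'(\ell,T,T')=1$. The two ends account for the two orientations of the circle.
\end{proof}

\section{Comments}

Theorems \ref{bmain} and \ref{gmain} contain Theorems 3.8 and 4.6 of \cite{Pic}, with the same bijections, and they hold for any open cover. Besides avoiding thin invariance, the reconstruction uses smoothness only for families with a fixed domain and partition, and it uses iv) only for a single separating arc. The state sum is also smooth when the partition moves, and multiplicative under cuts along any system of arcs. So the weaker and the stronger readings of these axioms define the same TQFT's.

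Convention C3) is needed for the truth of the theorem, and not just for our proof. Without it, let $n(T)$ count the break points on a union of circles which have equal labels on both sides. Then $Z(X,T)=(-1)^{n(\partial T)}$ and $Z'(\ell,T,T')=(-1)^{n(T)+n(T')}$ would satisfy all the axioms, but would give $g_{jjk}=-1$, contrary to G1).

The argument depends on the values being phases. This is what lets us compare a rectangle with its quarter turn, and divide one TQFT by another. It does not replace the treatment of non-abelian surface transport in \cite{SW2}.

\end{document}
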